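\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ex}{\mathbf{e}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\convdist}{\stackrel{d}{\rightarrow}}

\title{A short proof of the continuum limit of critical random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Addario-Berry, Broutin and Goldschmidt showed that the components of $G(n,1/n+\lambda n^{-4/3})$, with distances multiplied by $n^{-1/3}$, converge in distribution to a sequence of glued continuum trees, in the $\ell^4$ Gromov--Hausdorff metric. We give a short proof of their theorem. Averaging the Gessel--Wang bijection over relabelings of the vertices yields an exact formula for connected graphs of given surplus, in terms of a uniform tree and independent uniform points of the unit square. The limit can be read off from this formula. The only probabilistic inputs are Aldous's theorems on component sizes and on the contour of a uniform tree, and the classical tail bound for the height of that tree.
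\end{abstract}

\section{Introduction}

\subsection*{Random graphs in the critical window}

Let $G(n,p)$ be the graph on $[n]=\{1,\dots,n\}$ that contains each possible edge independently with probability $p$. Erd\H{o}s and R\'enyi \cite{ER} found that its largest component passes from logarithmic to linear size as $np$ crosses $1$. We work inside this transition, taking
\[
p=1/n+\lambda n^{-4/3}\qquad\text{with $\lambda\in\R$ fixed.}
\]
List the components by decreasing size, breaking ties by smallest label. Let $Z_i^n$ be the number of vertices of the $i$-th component. Let $M_i^n$ be that component with its graph distance, rooted at its smallest vertex. We pad the sequences $\mathbf Z^n=(Z_i^n)_{i\ge1}$ and $\mathbf M^n=(M^n_i)_{i\ge1}$ with zeros and one-point spaces.

Let $B$ be a standard Brownian motion, and let $\mathbf Z=(Z_i)_{i\ge1}$ list in decreasing order the lengths of the excursions of $B(t)+\lambda t-t^2/2$ above its running minimum. Write $\ell^2_\searrow$ for the non-negative non-increasing sequences in $\ell^2$.

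\begin{thm}[Aldous {\cite[Corollary 2]{A97}}]\label{thm:sizes}
As $n\to\infty$, $n^{-2/3}\mathbf Z^n\convdist\mathbf Z$ in $\ell^2_\searrow$.
\end{thm}

Let $\mathbb M$ be the Polish space of rooted compact metric spaces, up to root-preserving isometry, with the Gromov--Hausdorff distance. Thus $\dgh(X,Y)$ is the infimum, over isometric embeddings of $X$ and $Y$ in a common space, of the larger of their Hausdorff distance and the distance between their roots. We write $cX$ for $X$ with distances multiplied by $c$, and $\rad(X)$ for the greatest distance from the root, a continuous function on $\mathbb M$. Joining two spaces at their roots shows that
\begin{equation}\label{eq:ghrad}
\dgh(X,Y)\le\max(\rad(X),\rad(Y)).
\end{equation}
If $X,Y\in\mathbb M$ are the quotients of one pointed set by pseudometrics $d$ and $d'$, then the usual distortion bound (see \cite{BBI,LG}) reads
\begin{equation}\label{eq:dis}
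\dgh(X,Y)\le\tfrac12\|d-d'\|,
\end{equation}
where $\|\cdot\|$ denotes the supremum norm. Finally, let $\mathbb L$ be the separable space of sequences $\mathbf X=(X_i)_{i\ge1}$ in $\mathbb M$ with $\sum_i\rad(X_i)^4<\infty$, under the metric
\[
d_4(\mathbf X,\mathbf Y)=\Big(\sum_{i\ge1}\dgh(X_i,Y_i)^4\Big)^{1/4}.
\]
Our aim is a new proof of the following result. The spaces $\cM^{(\sigma)}$ are defined below.

\begin{thm}[Addario-Berry, Broutin and Goldschmidt \cite{ABG}]\label{thm:main}
Given $\mathbf Z$, let $\mathbf M=(M_i)_{i\ge1}$ consist of independent spaces, with $M_i$ distributed as $\cM^{(Z_i)}$. Then, as $n\to\infty$,
\[
(n^{-2/3}\mathbf Z^n,\,n^{-1/3}\mathbf M^n)\convdist(\mathbf Z,\mathbf M)\qquad\text{in }\ell^2_\searrow\times\mathbb L .
\]
\end{thm}

\subsection*{Uniform trees and their contours}

A continuous function $h:[0,\sigma]\to[0,\infty)$ with $h(0)=h(\sigma)=0$ codes a compact real tree $\mathcal T_h$ (see \cite{LG}). This is the quotient of $[0,\sigma]$ by the pseudometric $h(t)+h(t')-2\min_{[t\wedge t',t\vee t']}h$. We denote the projection by $\tau_h$ and root the tree at $\tau_h(0)$.

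Let $T_m$ be uniform among the $m^{m-2}$ trees on $[m]$, rooted at $1$, and let $R_m=m^{-1/2}\rad(T_m)$ be its rescaled height. For $m\ge2$, walk around $T_m$ at constant speed during the time interval $[0,1]$, visiting children in increasing order and crossing each edge twice. Let $\sqrt m\,h_m(t)$ be the distance from the root at time $t$. The tree coded by $\sqrt m\,h_m$ is $T_m$ with its edges drawn as unit segments.

With its children ordered in this way, $T_m$ has the shape of a Poisson$(1)$ Galton--Watson tree conditioned on $m$ vertices, so the next two results apply to it. Throughout, $\ex$ is a standard Brownian excursion of length $1$.

\begin{thm}[Aldous {\cite[Theorem 23]{A93}}]\label{thm:contour}
As $m\to\infty$, $h_m\convdist2\ex$ in $C[0,1]$.
\end{thm}

\begin{thm}[{\L}uczak \cite{L}; see also {\cite[Theorem 1.2]{ADJ}}]\label{thm:height}
There are $C,c>0$ such that $\Prob(R_m\ge x)\le C\exp(-cx^2)$ for all $m\ge1$ and $x\ge0$.
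\end{thm}

We need only the consequence that
\begin{equation}\label{eq:K}
K(\theta):=\sup_{m\ge1}\E[\exp(\theta R_m)]<\infty\qquad\text{for every }\theta>0.
\end{equation}
Since $\|h_m\|=R_m$, Fatou's lemma shows that $\|\ex\|$ also has all exponential moments.

\subsection*{The limit of a component}

Suppose that $s$ pairs of points are marked in a set with a pseudometric $d$. To \emph{glue} these pairs is to replace $d$ by the pseudometric
\begin{equation}\label{eq:glue}
d^*(x,y)=\inf\big\{d(x,w_1)+d(w_1',w_2)+\dots+d(w_k',y)\big\},
\end{equation}
and then to identify points at distance zero. The infimum is over $k\ge0$ and over chains of marked pairs $(w_j,w_j')$, each taken in either order. The empty chain contributes $d(x,y)$.

For $\sigma>0$, let $\tilde\ex^{(\sigma)}$ have the law of $\ex^{(\sigma)}=\sqrt\sigma\,\ex(\cdot/\sigma)$ biased by $\exp(\int_0^\sigma\ex^{(\sigma)})$, and put $h=2\tilde\ex^{(\sigma)}$. Take an independent Poisson process of unit intensity in the plane. For each of its points $(x,y)$ with $0<x<\sigma$ and $0<y\le\tilde\ex^{(\sigma)}(x)$, glue $\tau_h(x)$ to its ancestor at height $2y$ in $\mathcal T_h$. The resulting rooted space is $\cM^{(\sigma)}$, as defined in \cite{ABG}. We let $\cM^{(0)}$ be a single point.

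\subsection*{Earlier work}

The proof in \cite{ABG} uses a spanning tree whose surplus edges are located by one process, the depth-first walk, while its distances are given by another, the height process. To reconcile the two, it transfers an estimate of Marckert and Mokkadem \cite{MM} to tilted trees, builds an auxiliary graph, proves convergence of a point process of marks, and makes two path-by-path comparisons. Integrability comes from a ballot-theorem bound on the walk. The $\ell^4$ statement uses a height estimate for tilted trees of all sizes and a large deviation bound for $Z_1^n$.

Other approaches have appeared since. A component can be described through its core and kernel, or by line-breaking \cite{ABG2,AG}; matching these descriptions with the one above is a separate task. Limit theorems for much more general models, with correspondingly longer proofs, are given in \cite{BSW,BDW,CG}. Miermont and Sen \cite{MS} obtain the same fixed-surplus limits for uniform maps, where plane trees take the place of labeled trees.

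We use the original depth-first bijection of Gessel and Wang \cite{GW}, a relative of the one in \cite{ABG}. Its surplus edges join vertices to their ancestors, just as in the limit, and they are indexed by inversions of the tree. It is known that the number of inversions of a random labeled tree is about half its total path length, and so converges after rescaling to an excursion area \cite{PS,CHJJS}. The work closest to ours is Section 5.2.4 of the recent preprint \cite{SAT} on random 2-SAT. It applies a depth-first tree of this kind to connected graphs of fixed surplus, and uses the conditional mean and variance of the number of available edges to obtain the tilted limit of the tree and Wright's asymptotics.

We therefore claim no novelty for the choice of tree, or for the factor $1/2$ that comes with it. What we add is a route from that tree to all of Theorem~\ref{thm:main} which needs almost no estimates.
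\begin{itemize}
\item An exact symmetry identity (Lemma~\ref{lem:exact}) accounts for the tilt and for the positions of the surplus edges at once, with no concentration bound and no convergence of point processes.
\item All spaces, discrete and continuous, are written as quotients of the unit square. The points to be glued then stay fixed as the tree varies, and gluing is Lipschitz (Lemma~\ref{lem:glue}).
\item One counting bound (Lemma~\ref{lem:count}) controls both the sum over the surplus and the $\ell^4$ tail. The idea of pairing a fourth moment with the $\ell^2$ convergence of the sizes is from \cite{ABG}.
\end{itemize}
Apart from textbook facts, we assume only Theorems~\ref{thm:sizes}, \ref{thm:contour} and~\ref{thm:height}. All three are also assumed in \cite{ABG}, and no result proved in that paper is used.

\subsection*{Plan of the paper}

Section~\ref{sec:dfs} expands the law of a component as a power series indexed by the surplus. Section~\ref{sec:glue} does the same for $\cM^{(\sigma)}$. In Section~\ref{sec:comp} we show that the first series converges term by term to the second, and in Section~\ref{sec:all} we assemble the components.

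\section{Depth-first search and inversions}\label{sec:dfs}

The \emph{surplus} of a connected graph with $m$ vertices is its number of edges minus $m-1$. Let $T$ be a tree on a finite set of integers, with root $\rho$. Write $|v|$ for the depth of a vertex $v$, and $\bar v$ for its parent. Call $(u,v)$ an \emph{ancestral pair} if $u\ne\rho$ and $u$ lies on the path from $\rho$ to $v$, allowing $u=v$. Let $A(T)$ be the set of such pairs. An \emph{inversion} is an ancestral pair with $u>v$.

Given a set or list $S$ of ancestral pairs, form $T+S$ from $T$ by adding, for each $(u,v)$ in $S$, the edge $\bar uv$ if it is not already present.

\begin{lem}[Gessel and Wang \cite{GW}]\label{lem:GW}
Every connected graph $G$ on a finite set of integers, with a given root $\rho$, can be written in exactly one way as $T+S$, where $T$ is a spanning tree rooted at $\rho$ and $S$ is a set of inversions of $T$. The surplus of $G$ is $|S|$.
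\end{lem}

\begin{proof}
For an inversion $(u,v)$, the edge $\bar uv$ is not in $T$ and determines $(u,v)$. This gives the last claim. For the first we use induction on the number of vertices, the case of one vertex being trivial.

Suppose that $G=T+S$. Let $u_1,\dots,u_k$ be the children of $\rho$, and $V_1,\dots,V_k$ the vertex sets of their subtrees. Every edge of $G$ joins a vertex to one of its ancestors, so the $V_j$ must be the components of $G-\rho$. The neighbors of $\rho$ in $V_j$ are $u_j$ and the vertices $v$ with $(u_j,v)\in S$. So $u_j$ must be the largest of these neighbors, and $G$ determines the pairs $(u_j,v)\in S$. The rest of $T$ and $S$ represents each induced graph $G[V_j]$ with root $u_j$, and is unique by induction.

Conversely, making these forced choices and applying the induction hypothesis to each $G[V_j]$ produces a representation of $G$.
\end{proof}

The tree $T$ is the one traced by a depth-first search that always steps to the largest unvisited neighbor. From now on the vertex set is $[m]$ and the root is $1$.

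Let $G_m^p$ be $G(m,p)$ conditioned to be connected. For $F:\mathbb M\to\R$ and $s\ge0$, set
\[
W_{m,s}(F)=\frac1{m^{m-2}\,m^{3s/2}}\sum_GF(m^{-1/2}G),
\]
where the sum is over connected graphs on $[m]$ with surplus $s$. The probability that $G_m^p$ equals a given such graph is proportional to $(p/(1-p))^s$. Hence
\begin{equation}\label{eq:discrete}
\E\big[F(m^{-1/2}G_m^p)\big]=\frac{\sum_{s\ge0}\theta^s\,W_{m,s}(F)}{\sum_{s\ge0}\theta^s\,W_{m,s}(1)},\qquad\text{where }\theta=\frac{p\,m^{3/2}}{1-p}.
\end{equation}

\begin{lem}\label{lem:count}
For all integers $m\ge1$ and $s,k\ge0$, we have $W_{m,s}(\rad^k)\le\E[R_m^{k+s}]/s!$. Consequently,
\[
\E\big[\rad(m^{-1/2}G_m^p)^4\big]\le\E\big[R_m^4\exp(\theta R_m)\big].
\]
\end{lem}

\begin{proof}
A tree $T$ on $[m]$ has $\sum_v|v|\le m\rad(T)$ ancestral pairs, and so at most $(m\rad(T))^s/s!$ sets of $s$ inversions. Adding edges does not increase the radius, so Lemma~\ref{lem:GW} gives the first bound. The second follows from \eqref{eq:discrete}, whose denominator is at least $W_{m,0}(1)=1$.
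\end{proof}

\section{Glued trees and tilted excursions}\label{sec:glue}

Let $Q=[0,1]^2$, with base point $(0,0)$. Let $\mathcal E$ be the set of continuous functions $h:[0,1]\to[0,\infty)$ vanishing at $0$ and $1$, with the supremum norm. For $h\in\mathcal E$, let the point $(t,r)\in Q$ stand for the ancestor of $\tau_h(t)$ at height $rh(t)$. Then $\mathcal T_h$ is the quotient of $Q$ by the pseudometric
\begin{equation}\label{eq:dh}
d_h\big((t,r),(t',r')\big)=rh(t)+r'h(t')-2\min\Big\{rh(t),\;r'h(t'),\;\min_{[t\wedge t',\,t\vee t']}h\Big\}.
\end{equation}

Let $\xi=((t_i,r_i))_{i\le s}\in Q^s$. For any pseudometric $d$ on $Q$, write $d^\xi$ for the pseudometric \eqref{eq:glue} in which $(t_i,r_i)$ is glued to $(t_i,1)$ for each $i$. Let $\Gamma(h,\xi)$ be the quotient of $Q$ by $d_h^\xi$. It is compact, being a continuous image of $\mathcal T_h$.

\begin{lem}\label{lem:glue}
For pseudometrics $d_1,d_2$ on $Q$ and $\xi\in Q^s$, we have $\|d_1^\xi-d_2^\xi\|\le(s+1)\|d_1-d_2\|$. The map $\Gamma:\mathcal E\times Q^s\to\mathbb M$ is continuous.
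\end{lem}

\begin{proof}
If a chain in \eqref{eq:glue} uses a pair twice, the part between the two uses can be cut out. So we may restrict to the finitely many chains without repetition, each of which has at most $s+1$ terms. This proves the inequality.

By \eqref{eq:dh}, $\|d_h-d_{h'}\|\le4\|h-h'\|$, so $d_h^\xi$ is Lipschitz in $h$, uniformly in $\xi$. For fixed $h$, the function $d_h$ is uniformly continuous on $Q\times Q$, so the same finite minimum shows that $\xi\mapsto d_h^\xi$ is continuous in the supremum norm. Now apply \eqref{eq:dis}.
\end{proof}

From here on $\xi$ is uniform on $Q^s$, and independent of $\ex$ and of $T_m$. For bounded Borel $F:\mathbb M\to\R$, put
\[
W_s(F)=\frac1{s!}\,\E\Big[F(\Gamma(2\ex,\xi))\prod_{i=1}^s\ex(t_i)\Big].
\]

\begin{lem}\label{lem:poisson}
For every $\sigma>0$,
\[
\E\big[F(\sigma^{-1/2}\cM^{(\sigma)})\big]=\frac{\sum_{s\ge0}\sigma^{3s/2}\,W_s(F)}{\sum_{s\ge0}\sigma^{3s/2}\,W_s(1)}.
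\]
\end{lem}

\begin{proof}
For a unit Poisson process on a region $D$ of finite area $|D|$, the expectation of a functional $f$ is $\exp(-|D|)\sum_s\frac1{s!}\int_{D^s}f$. Take $D$ to be the region under the excursion. The factor $\exp(-|D|)$ cancels the bias $\exp(|D|)$ in the law of $\tilde\ex^{(\sigma)}$. Up to a normalizing constant, we may therefore average the remaining sum over the unbiased excursion $\ex^{(\sigma)}$.

Parametrize $D$ by $Q$ through $(x,y)=(\sigma t,\,r\sqrt\sigma\,\ex(t))$. The Jacobian is $\sigma^{3/2}\ex(t)$, and the space glued according to the points $\xi$ is $\sqrt\sigma\,\Gamma(2\ex,\xi)$. This gives the numerator, and taking $F=1$ identifies the constant.
\end{proof}

\section{The limit of a single component}\label{sec:comp}

\begin{thm}\label{thm:comp}
If $m=m(n)$ satisfies $n^{-2/3}m\to\sigma>0$, then $n^{-1/3}G_m^p\convdist\cM^{(\sigma)}$ in $\mathbb M$.
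\end{thm}

In view of \eqref{eq:discrete} and Lemma~\ref{lem:poisson}, the main step is the following.

\begin{prop}\label{prop:terms}
For each $s\ge0$ and each bounded continuous $F:\mathbb M\to\R$, we have $W_{m,s}(F)\to W_s(F)$ as $m\to\infty$.
\end{prop}

\subsection{An exact formula}

Let $m\ge2$. At time $t$ the contour walk is crossing an edge of $T_m$ (choose either one if it is between two crossings). Let $v(t)$ be the endpoint of that edge farther from the root, so that
\begin{equation}\label{eq:vt}
|v(t)|-1\le\sqrt m\,h_m(t)\le|v(t)|.
\end{equation}
Let $\pi(t,r)$ be the ancestor of $v(t)$ at depth $\lceil r|v(t)|\rceil$. The map $\pi$ sends $Q$ onto $[m]$, and the base point to the root. Define
\[
u_i=\pi(t_i,r_i),\qquad v_i=\pi(t_i,1),\qquad\mathbf a=((u_i,v_i))_{i\le s}.
\]
Given $T_m$, these $s$ pairs are independent. The vertex $v_i$ is uniform on $\{2,\dots,m\}$, and $u_i$ is then uniform on the $|v_i|$ non-root vertices of the path from $1$ to $v_i$. Thus
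\begin{equation}\label{eq:sample}
\Prob\big((u_i,v_i)=(u,v)\mid T_m\big)=\frac1{(m-1)|v|}\qquad\text{for }(u,v)\in A(T_m).
\end{equation}

Let $\mathbf b$ be a list of $s$ ordered pairs of elements of $\{2,\dots,m\}$. Set $\chi(\mathbf b)=1$ if the pairs are distinct and each has its first entry larger than its second, and $\chi(\mathbf b)=0$ otherwise. Let $\kappa(\mathbf b)$ be the average of $\chi(\phi\mathbf b)$ over all permutations $\phi$ of $[m]$ that fix $1$. Then $0\le\kappa\le1$, and
\begin{equation}\label{eq:kappa}
\kappa(\mathbf b)=2^{-s}\quad\text{whenever the $2s$ entries of $\mathbf b$ are all different.}
\end{equation}

\begin{lem}\label{lem:exact}
For all $m\ge2$, $s\ge0$ and $F:\mathbb M\to\R$,
\[
W_{m,s}(F)=\frac{(1-1/m)^s}{s!}\;\E\Big[\kappa(\mathbf a)\,F\big(m^{-1/2}(T_m+\mathbf a)\big)\prod_{i=1}^s\frac{|v_i|}{\sqrt m}\Big].
\]
\end{lem}

\begin{proof}
Let $f(\mathbf b)=\E\big[F(m^{-1/2}(T_m+\mathbf b))\,;\ \mathbf b\in A(T_m)^s\big]$. By Lemma~\ref{lem:GW}, listing each set of $s$ inversions in all $s!$ orders,
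\[
s!\,m^{3s/2}\,W_{m,s}(F)=\sum_{\mathbf b}\chi(\mathbf b)f(\mathbf b).
\]
A permutation $\phi$ fixing $1$ preserves the law of $T_m$, and the rooted graph $\phi T_m+\phi\mathbf b$ is isomorphic to $T_m+\mathbf b$. Hence $f(\phi\mathbf b)=f(\mathbf b)$, and we may replace $\chi$ by its average $\kappa$. The sum becomes
\[
\E\sum_{\mathbf b\in A(T_m)^s}\kappa(\mathbf b)\,F\big(m^{-1/2}(T_m+\mathbf b)\big),
\]
which by \eqref{eq:sample} equals $(m-1)^s\,\E\big[\kappa(\mathbf a)F(m^{-1/2}(T_m+\mathbf a))\prod_i|v_i|\big]$.
\end{proof}

\subsection{Passing to the limit}

\begin{lem}\label{lem:round}
Almost surely, $\dgh\big(m^{-1/2}(T_m+\mathbf a),\,\Gamma(h_m,\xi)\big)\le(3s+2)\,m^{-1/2}$.
\end{lem}

\begin{proof}
For $x,y\in Q$, let $\delta(x,y)$ and $\delta'(x,y)$ be the distances between $\pi(x)$ and $\pi(y)$ in $T_m$ and in $T_m+\mathbf a$ respectively. Draw $T_m$ with unit edges. The vertex $\pi(t,r)$ and the point that $(t,r)$ stands for both lie on the path from the root to $v(t)$. Their heights are $\lceil r|v(t)|\rceil$ and $r\sqrt m\,h_m(t)$, which differ by at most $2$ by \eqref{eq:vt}. So $\|\delta-\sqrt m\,d_{h_m}\|\le4$, and Lemma~\ref{lem:glue} gives
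\[
\|\delta^\xi-\sqrt m\,d_{h_m}^\xi\|\le4(s+1).
\]
Next, once $u_i$ is glued to $v_i$, the ends of the added edge $\bar u_iv_i$ are at distance at most $1$. Hence $\delta^\xi\le\delta'$. Conversely, $u_i$ and $v_i$ are both adjacent to $\bar u_i$ in $T_m+\mathbf a$, and an optimal chain uses at most $s$ pairs. Hence $\delta'\le\delta^\xi+2s$. Altogether $\|\delta'-\sqrt m\,d^\xi_{h_m}\|\le6s+4$, and \eqref{eq:dis} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:terms}]
By Theorem~\ref{thm:contour}, $(h_m,\xi)\convdist(2\ex,\xi)$. The continuity of $\Gamma$, Lemma~\ref{lem:round} and \eqref{eq:vt} then give
\[
\Big(m^{-1/2}(T_m+\mathbf a),\frac{|v_1|}{\sqrt m},\dots,\frac{|v_s|}{\sqrt m}\Big)\convdist\big(\Gamma(2\ex,\xi),2\ex(t_1),\dots,2\ex(t_s)\big).
\]
In particular $|v_i|\to\infty$ in probability. Given $T_m$ and the other entries of $\mathbf a$, the vertex $u_i$ equals one of those entries with probability at most $2s/|v_i|$. Also $\Prob(v_i=v_j)=1/(m-1)$ for $i\ne j$. So by \eqref{eq:kappa}, $\kappa(\mathbf a)=2^{-s}$ with probability tending to $1$.

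The variable inside the expectation in Lemma~\ref{lem:exact} therefore converges in distribution to $F(\Gamma(2\ex,\xi))\prod_i\ex(t_i)$. Its absolute value is at most $\|F\|R_m^s$, which is uniformly integrable by \eqref{eq:K}. Hence the expectations converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Since $np\to1$, the parameter $\theta$ in \eqref{eq:discrete} tends to $\sigma^{3/2}$. Let $\theta_0$ be an upper bound for it, and let $F$ be bounded and continuous. By Lemma~\ref{lem:count} and the inequality $x^s/s!\le\exp(x)$ for $x\ge 0$,
\[
\theta^s\,|W_{m,s}(F)|\le\|F\|\,2^{-s}\,\E\big[(2\theta_0R_m)^s/s!\big]\le\|F\|\,2^{-s}K(2\theta_0).
\]
So Proposition~\ref{prop:terms} may be applied term by term to both series in \eqref{eq:discrete}. Comparing with Lemma~\ref{lem:poisson}, we get $m^{-1/2}G_m^p\convdist\sigma^{-1/2}\cM^{(\sigma)}$. Finally, $n^{-1/3}m^{1/2}\to\sigma^{1/2}$.
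\end{proof}

\section{The limit of the whole graph}\label{sec:all}

Let $G_0^p$ be a single point, and put $L=\sup_m\E[R_m^4\exp(2R_m)]$, which is finite by \eqref{eq:K}. Take $n$ so large that $0<p/(1-p)\le2/n$. If $m\le n^{2/3}$ then $\theta\le2$, and Lemma~\ref{lem:count} gives
\begin{equation}\label{eq:tail1}
\E\big[\rad(n^{-1/3}G_m^p)^4\big]\le L\,(n^{-2/3}m)^2.
\end{equation}
In particular, Theorem~\ref{thm:comp} also holds for $\sigma=0$. Taking $m=\lfloor\sigma n^{2/3}\rfloor$ and using Fatou's lemma, we obtain
\begin{equation}\label{eq:tail2}
\E\big[\rad(\cM^{(\sigma)})^4\big]\le L\sigma^2\qquad\text{for }0\le\sigma\le1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given their vertex sets, the components of $G(n,p)$ are independent, and one with $m$ vertices is a copy of $G_m^p$ once its vertices are relabeled in increasing order. By Theorem~\ref{thm:sizes} and Skorohod's representation theorem, we may assume that $n^{-2/3}\mathbf Z^n\to\mathbf Z$ almost surely. By conditioning on the sizes and using bounded convergence, it is then enough to prove the following statement about deterministic sizes.

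\smallskip
\emph{Let $(m_i^n)_{i\ge1}$ be a possible value of $\mathbf Z^n$, put $z_i^n=n^{-2/3}m_i^n$, and suppose that $(z_i^n)_i\to(z_i)_i$ in $\ell^2_\searrow$. Let $\mathbf X^n$ have independent coordinates distributed as $n^{-1/3}G^p_{m_i^n}$, and let $\mathbf X$ have independent coordinates distributed as $\cM^{(z_i)}$. Then $\mathbf X^n\convdist\mathbf X$ in $\mathbb L$.}
\smallskip

By Theorem~\ref{thm:comp}, for each $i$ there is a coupling in which $X_i^n\to X_i$ almost surely. Take these couplings to be independent for different $i$. Let $N$ be such that $z_N<1$. For large $n$ we then have $z_i^n\le1$ for all $i\ge N$. By \eqref{eq:tail2}, $\mathbf X\in\mathbb L$ almost surely, and by \eqref{eq:ghrad}, \eqref{eq:tail1} and \eqref{eq:tail2},
\[
\limsup_{n\to\infty}\E\sum_{i\ge N}\dgh(X_i^n,X_i)^4\le\limsup_{n\to\infty}L\sum_{i\ge N}\big((z_i^n)^2+z_i^2\big)=2L\sum_{i\ge N}z_i^2 .
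\]
The right-hand side tends to $0$ as $N\to\infty$, while for fixed $N$ the terms with $i<N$ tend to $0$ almost surely. Hence $d_4(\mathbf X^n,\mathbf X)\to0$ in probability.
\end{proof}

\section{Concluding remarks}

Two other known results drop out of the argument. Proposition~\ref{prop:terms} shows that a uniform connected graph on $[m]$ with surplus $s$, rescaled by $m^{-1/2}$, converges to the law $F\mapsto W_s(F)/W_s(1)$. With $F=1$ it shows that the number of such graphs is asymptotic to
\[
\frac{m^{m-2+3s/2}}{s!}\;\E\Big[\Big(\int_0^1\ex(t)\,dt\Big)^s\Big],
\]
which is Spencer's form \cite{S} of Wright's formula \cite{W}.

The map $\mathbf X\mapsto\sup_i\operatorname{diam}(X_i)$ is $2$-Lipschitz on $\mathbb L$. So Theorem~\ref{thm:main} also gives the convergence in distribution of the rescaled diameter of $G(n,p)$, as in \cite{ABG}.

Lemma~\ref{lem:exact} depends on the invariance of the model under relabeling. It does not apply as it stands to graphs with prescribed weights or degrees, for which we refer to \cite{BSW,BDW,CG}.

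\end{document}
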